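\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rist}{\operatorname{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Ideals in group rings of Thompson's groups]{The ascending chain condition for ideals in the group rings of Thompson's groups $F$ and $T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring is weakly Noetherian if each of its two-sided ideals is finitely generated. We prove that the group rings of Thompson's groups $F$ and $T$ are weakly Noetherian over every commutative Noetherian ring, in particular over $\Z$ and over fields of any characteristic. It follows that every ring spanned by a homomorphic image of $F$ or $T$ is finitely presented.

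The proof rests on a structure theorem. Over a field, it says that a linear representation of $F$ or $T$ either is faithful on the group algebra, or satisfies all the linear relations of the permutation representation on $r$-tuples of germs, for some $r$.
\end{abstract}

\maketitle

\section{Introduction}

Given a commutative ring $k$ and a group $\Gamma$, we write $k\Gamma$ for the group ring. All ideals in this article are two-sided. A ring is \textbf{weakly Noetherian} if every ascending chain of ideals is stationary, or equivalently if every ideal is finitely generated. The ideals of $k\Gamma$ are the annihilators of the $k$-linear representations of $\Gamma$. So $k\Gamma$ is weakly Noetherian exactly when, in each representation, all the linear relations between the operators of $\Gamma$ are consequences of finitely many of them.

Chain conditions in group rings have been studied since P.~Hall proved that $k\Gamma$ is left and right Noetherian if $k$ is Noetherian and $\Gamma$ is virtually polycyclic \cite{Hall}. The converse is an old problem, for which we refer to \cite{BBS}. Kropholler and Lorensen showed that the one-sided condition forces $\Gamma$ to be amenable \cite{KL}. The two-sided condition holds more widely. Formanek and Lawrence proved it for the finitary symmetric group over a field of characteristic zero \cite{FL}, and for an algebraically closed group the only proper non-zero ideal of the group algebra is the augmentation ideal \cite{BHPS}. The problem of describing the ideals of $k\Gamma$ for an infinite simple group $\Gamma$ has been investigated mainly for locally finite groups, where the representation theory of finite groups is available \cite{Zal,HZ}.

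Thompson's group $T$ consists of the orientation-preserving homeomorphisms of $\R/\Z$ that are given by finitely many pieces $x\mapsto 2^mx+b$, where $m\in\Z$, and where $b$ and the breakpoints are dyadic rationals. The group $F$ is the stabilizer of $0$ in $T$. Both are finitely presented, and both $T$ and the derived subgroup $F'$ are simple \cite{CFP}. Earlier work on their group algebras deals with the Ore condition \cite{Guba} and with closed ideals in $C^*$-completions \cite{BJ,BBLS}. In this article we settle the question of the ascending chain condition for these two groups.

\begin{thm}\label{t-main}
Let $k$ be a commutative Noetherian ring. Let $\Gamma$ be Thompson's group $T$, Thompson's group $F$, or any subgroup of $F$ containing $F'$. Then $k\Gamma$ is weakly Noetherian.
\end{thm}

\begin{cor}\label{c-fp}
Let $k$ be a commutative Noetherian ring. Every $k$-algebra that is spanned by a homomorphic image of $F$ or $T$ in its group of units is finitely presented.
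\end{cor}

To our knowledge Theorem \ref{t-main} was not known over any field, although we do not know of a place where the question was put in print for these groups. Its counterpart for vector fields is a conjecture of Petukhov and Sierra on the enveloping algebra of the positive Witt algebra \cite{PS}; see also \cite{IS}. Note that for $k\neq0$ the rings $kF$ and $kT$ are neither left nor right Noetherian, because $F$ contains a free abelian group of infinite rank. Even the two-sided condition fails for the subgroup $\Z\wr\Z$ of $F$ (Remark \ref{r-wreath}). Our proof uses the order structure of the line, and we do not obtain the corresponding statement for Thompson's group $V$.

We now describe the two results from which Theorem \ref{t-main} is deduced.

\subsection*{Ideals and germs}
Let $\Gamma\le T$ and $u=\sum u_g\,g\in k\Gamma$. Given germs $\gamma_1,\dots,\gamma_s$ of elements of $T$, let $u[\gamma_1,\dots,\gamma_s]$ be the sum of the coefficients $u_g$ over those $g$ that have all these germs. The elements $u$ for which all such sums vanish form an ideal $K_s$ of $k\Gamma$. It is the annihilator of the permutation module on $s$-tuples of germs.

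\begin{thm}\label{t-germs}
Let $k$ be a commutative ring and $F'\le\Gamma\le T$. Let $u\in k\Gamma$ have exactly $r+1$ non-zero coefficients, and let $c$ be one of them. Then the ideal generated by $u$ contains $cK_r$. In particular, if $k$ is a field, every non-zero ideal of $k\Gamma$ contains some $K_r$.
\end{thm}

The first step of the proof is a commutator lemma for ideals (Proposition \ref{p-comm}). It is a linear counterpart of Higman's lemma on normal subgroups \cite{Hig}, and of its extension to confined subgroups by Le Boudec and Matte Bon \cite{LBMB}. From \cite{LBMB} we take the device of displacing one open set for each element of a finite subset of the group, and then forming commutators with the rigid stabilizers of all these sets. The second step is a telescoping argument along the interval.

\subsection*{Modules of configurations}
Theorem \ref{t-germs} reduces the problem to the following statement.

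\begin{thm}\label{t-quotients}
Let $k$ be a commutative Noetherian ring, and let $\Gamma$ be $F'$ or $T$. Then $k\Gamma/K_s$ is weakly Noetherian for every $s\ge0$.
\end{thm}

We filter $k\Gamma/K_s$ by modules of functions on ordered configurations of points and line segments. When there are only points, the finiteness property that we need is akin to the Noetherian theorems of representation stability \cite{SS}. Segments can be subdivided indefinitely, and we treat them by another method. We show that, up to a scalar, every non-zero submodule contains the common kernel of certain boundary maps. These maps take values in simpler modules, which allows an induction.

\subsection*{Organization}
Section \ref{s-prelim} fixes notation and records two lemmas on chain conditions. Theorem \ref{t-germs} is proved in Section \ref{s-comm}. Section \ref{s-modules}, which does not depend on Section \ref{s-comm}, studies the modules of configurations. Theorems \ref{t-quotients} and \ref{t-main} are proved in Section \ref{s-proof}.

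\section{Preliminaries}\label{s-prelim}

\subsection{Dyadic maps}\label{ss-dyadic}
We write $\D=\Z[1/2]$. An interval is \textbf{dyadic} if its endpoints are distinct elements of $\D$. A \textbf{dyadic map} is a homeomorphism between intervals that is given by finitely many pieces $x\mapsto2^mx+b$, with $m\in\Z$, $b\in\D$ and breakpoints in $\D$. If its left and right slopes at $x$ are $2^m$ and $2^{m'}$, we set $\tau_g(x)=(m,m')\in\Z^2$, where $g$ denotes the map. By an \textbf{orbit} we mean an orbit in $\R$ of the group of all maps $x\mapsto2^mx+b$. Orbits are dense, and $\D$ is one of them. If $x$ is irrational, the germ of a dyadic map $g$ at $x$ is determined by $g(x)$.

For a bounded open interval $U$, let $G_U$ be the group of dyadic homeomorphisms of $U$ with compact support, extended by the identity outside $U$. We use the following standard facts \cite[\S4]{CFP}.

\begin{enumerate}[label=(D\arabic*)]
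\item\label{D1} We have $F'=G_{(0,1)}$ and $F/F'\simeq\Z^2$. The group $F'$ is simple and non-abelian. Each $G_U$ is an increasing union of copies of $F'$, and hence is perfect.
\item\label{D2} Any two compact dyadic intervals are related by a dyadic map. Hence, given disjoint compact dyadic intervals $I_1<\dots<I_n$ and $I'_1<\dots<I'_n$ in $U$, any dyadic maps $I_j\to I'_j$ have a common extension in $G_U$.
\end{enumerate}

By \ref{D2}, the group $G_U$ is transitive on $O\cap U$ for every orbit $O$. Moreover for $x\in\D\cap U$, the map $g\mapsto\tau_g(x)$ sends the stabilizer of $x$ in $G_U$ onto $\Z^2$.

\subsection{The ideals $K_s$}
A \textbf{germ} will mean the germ of an element of $T$ at a point of $\R/\Z$ that is dyadic or irrational. This point is its \textbf{source}, and the image point is its \textbf{target}. Allowing the other rational points would not change $K_s$, because they are never breakpoints.

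For $u\in k\Gamma$ we denote by $\supp(u)$ the finite set of $g$ with $u_g\ne0$. The formula
\[(guh)[\gamma_1,\dots,\gamma_s]=u[g^{-1}\gamma_1h^{-1},\dots,g^{-1}\gamma_sh^{-1}]\]
shows that $K_s$ is an ideal. Summing over all germs $\gamma_s$ with a given source shows that $K_s\subseteq K_{s-1}$. The ideal $K_0$ is the augmentation ideal, and we put $K_{-1}=k\Gamma$.

\subsection{Chain conditions}

\begin{lem}\label{l-devissage}
Let $A$ be a ring, and let $N$ be an $A$-module with a commuting action of a commutative ring $\Lambda$. Assume that:
\begin{enumerate}[label=\roman*)]
\item the $A$-module $N/aN$ is Noetherian for every non-zero $a\in\Lambda$;
\item if $\Lambda$ is a domain, then every non-zero $A$-submodule of $N$ contains $cN_0$, for some non-zero $c\in\Lambda$ and some submodule $N_0$, stable under $A$ and $\Lambda$, such that $N/N_0$ is Noetherian over $A$ and torsion-free over $\Lambda$.
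\end{enumerate}
Then $N$ is a Noetherian $A$-module.
\end{lem}

\begin{proof}
We may assume $\Lambda\neq 0$. If $ab=0$ with $a,b\neq0$, then $aN$ is a quotient of $N/bN$. So $aN$ and $N/aN$ are Noetherian, and we are done. If $\Lambda$ is a domain and $c,N_0$ are as in ii), then $cN_0=cN\cap N_0$. So $N/cN_0$ embeds in the Noetherian module $N/cN\oplus N/N_0$. Thus the quotient of $N$ by any non-zero submodule is Noetherian, and hence so is $N$.
\end{proof}

The next lemma is the two-sided form of Hilbert's basis theorem. We recall the usual argument.

\begin{lem}\label{l-hilbert}
Let $H$ be a normal subgroup of $\Gamma$ with $\Gamma/H\simeq\Z$. If $kH$ is weakly Noetherian, then so is $k\Gamma$.
\end{lem}

\begin{proof}
Let $t\in\Gamma$ generate $\Gamma/H$. For an ideal $I$ of $k\Gamma$, let $I_n$ be the set of coefficients $a_n$ of the elements $a_0+a_1t+\dots+a_nt^n$ of $I$, where $a_i\in kH$. The $I_n$ form an ascending chain of ideals of $kH$. If $I\subseteq I'$ and $I_n=I'_n$ for all $n$, then $I=I'$, as one sees by multiplying by a power of $t$ and inducting on the degree.

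Given a chain $I^1\subseteq I^2\subseteq\cdots$, the chain $(I^n_n)$ is constant from some index $m$ on. Then $I^j_n=I^m_m$ for all $j,n\geq m$. The finitely many chains $(I^j_n)_j$ with $n<m$ are stationary as well, and so $(I^j)$ is stationary.
\end{proof}

\section{A commutator lemma for ideals}\label{s-comm}

In this section we prove Theorem \ref{t-germs}. The commutative ring $k$ is arbitrary.

\subsection{Groups of homeomorphisms}
If $\Gamma$ acts on a space $X$ and $U\subseteq X$, the \textbf{rigid stabilizer} $\rist_\Gamma(U)$ consists of the elements that fix every point outside $U$.

\begin{prop}\label{p-comm}
Let $\Gamma$ be a group of homeomorphisms of a Hausdorff space without isolated points. Let $u\in k\Gamma$ have exactly $r+1$ non-zero coefficients, let $c$ be one of them, and let $I$ be the ideal generated by $u$. Then there are disjoint non-empty open sets $U_1,\dots,U_r$ such that
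\[c\,(a_1-1)\cdots(a_r-1)\in I\qquad\text{for all }a_i\in\rist_\Gamma(U_i)'.\]
\end{prop}

\begin{proof}
After multiplying by a group element, we have $u=c+\sum_{i=1}^rc_ig_i$ with $g_i\neq1$. Each $g_i$ moves infinitely many points. So we can choose points $x_i$ such that the $2r$ points $x_i,g_i(x_i)$ are distinct, and then open neighbourhoods $U_i$ of $x_i$ such that the $2r$ sets $U_i,g_i(U_i)$ are disjoint.

Let $a_i,b_i\in\rist_\Gamma(U_i)$, and put $\tilde a_i=g_ia_ig_i^{-1}$. The operators $\Delta_i(v)=\tilde a_iva_i^{-1}-v$ on $k\Gamma$ preserve $I$, commute with each other, and satisfy $\Delta_i(g_i)=0$. Therefore
\[\Delta_1\cdots\Delta_r(u)=c\prod_{i=1}^r(\tilde a_ia_i^{-1}-1)\in I.\]
The operator $v\mapsto a_i\tilde a_i^{-1}(b_ivb_i^{-1}-v)$ also preserves $I$. It replaces the $i$-th factor of this product by $a_ib_ia_i^{-1}b_i^{-1}-1$, and leaves the other factors unchanged. Applying these operators in turn gives the statement for commutators. The identity $xy-1=x(y-1)+(x-1)$, used in one factor at a time, extends it to products of commutators.
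\end{proof}

\subsection{Telescoping along an interval}
We say that $a_1,\dots,a_r\in G_U$ are \textbf{separated} if they are supported in pairwise disjoint compact subintervals of $U$.

\begin{prop}\label{p-sweep}
Let $U\subseteq(0,1)$ be an open interval and $r\geq0$. Every $u\in kG_U\cap K_{r-1}$ is a linear combination of elements $g(a_1-1)\cdots(a_r-1)$, where $g\in G_U$ and $a_1,\dots,a_r\in G_U$ are separated.
\end{prop}

\begin{proof}
We induct on $r$, the case $r=0$ being clear. Let $r\geq1$. Choose points
\[x_0<b_1<x_1<\dots<b_n<x_n\]
in $U$ such that the $x_j$ are irrational, the $b_j$ are dyadic, and every breakpoint of an element of $\supp(u)$ is one of the $b_j$.

For each $j$ and each $y\in G_U\cdot x_j$, choose $\pi_{j,y}\in G_U$ sending $x_j$ to $y$, with $\pi_{j,x_j}=1$. For $g\in\supp(u)$, let $g^{(j)}$ be the map equal to $\pi_{j,g(x_j)}$ to the left of $x_j$ and to $g$ to the right of $x_j$. These two maps have the same germ at $x_j$, so $g^{(j)}\in G_U$. We have $g^{(0)}=g$ and $g^{(n)}=1$. Since $u\in K_0$, it follows that
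\begin{equation}\label{e-telescope}
u=\sum_{j=1}^n\sum_gu_g\,\bigl(g^{(j-1)}-g^{(j)}\bigr).
\end{equation}

Fix $j$, and put $W=U\cap(x_j,1)$. Partition $\supp(u)$ according to the germ at $b_j$. Let $S$ be one of the classes, $\beta$ the corresponding germ, and $h\in S$. Every $g\in S$ agrees with $h$ on a neighbourhood of $[x_{j-1},x_j]$. So there is $\hat g\in G_W$ that is equal to $h^{-1}g$ on $W$, and
\[g^{(j-1)}=h^{(j-1)}\hat g,\qquad g^{(j)}=h^{(j)}\hat g.\]
The element $a=(h^{(j)})^{-1}h^{(j-1)}$ is supported in a compact subinterval of $U\cap(0,x_j)$. The contribution of $(j,S)$ to \eqref{e-telescope} is
\[h^{(j)}(a-1)\,\hat u,\qquad\text{where }\hat u=\sum_{g\in S}u_g\,\hat g\in kG_W.\]

We claim that $\hat u\in K_{r-2}$. All the $\hat g$ have trivial germs outside $W$, so it is enough to test $\hat u$ on germs $\gamma_1,\dots,\gamma_l$ with sources in $W$, where $0\leq l\leq r-2$. For these we have
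\[\hat u[\gamma_1,\dots,\gamma_l]=u[\beta,h\gamma_1,\dots,h\gamma_l]=0,\]
which proves the claim. By induction, $\hat u$ is a combination of elements $g'(a_2-1)\cdots(a_r-1)$, with $g'\in G_W$ and $a_2,\dots,a_r\in G_W$ separated. The element $a$ commutes with $g'$, and $a,a_2,\dots,a_r$ are separated. The statement follows.
\end{proof}

\subsection{The proof of Theorem \ref{t-germs}}

\begin{proof}
Let $I$ be the ideal generated by $u$, and let $U_1,\dots,U_r$ be given by Proposition \ref{p-comm}. We may shrink these sets to dyadic intervals with disjoint closures in $(0,1)$. Since $G_{U_i}$ is perfect, it lies in $\rist_\Gamma(U_i)'$. Conjugating by means of \ref{D2}, we obtain $c(a_1-1)\cdots(a_r-1)\in I$ for all separated $a_1,\dots,a_r\in F'$. So $c(kF'\cap K_{r-1})\subseteq I$ by Proposition \ref{p-sweep}.

Now let $v\in K_r$. Grouping its terms according to their germ at $0$, we write $v=\sum_jh_jv_j$, where $v_j\in kF'$ and the $h_j\in\Gamma$ have distinct germs $\beta_j$ at $0$. If $r\geq1$, then
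\[v_j[\gamma_1,\dots,\gamma_{r-1}]=v[\beta_j,h_j\gamma_1,\dots,h_j\gamma_{r-1}]=0.\]
Hence in all cases $v_j\in K_{r-1}$, and $cv\in I$.
\end{proof}

\begin{remark}
If $a_0,\dots,a_s\in F'$ are non-trivial and separated, then $(a_0-1)\cdots(a_s-1)$ lies in $K_s$, because any $s$ points miss one of the supporting intervals. On the other hand $\bigcap_sK_s=0$. So for $k\ne0$ the descending chain condition on ideals fails in $k\Gamma$.
\end{remark}

\section{Modules of configurations}\label{s-modules}

Throughout this section $k$ is a commutative Noetherian ring, $\Omega$ is a bounded open interval, and $G=G_\Omega$. The group $G\times G$ acts on $\Omega^2$ by $(h,g)(x,y)=(h(x),g(y))$.

\subsection{Chains in the square}
Let $\X$ be the set of $(x,y)\in\Omega^2$ such that $x$ and $y$ are irrational and lie in the same orbit. It is invariant under $G\times G$. If $\pi$ is a dyadic map between compact dyadic subintervals of $\Omega$, we denote by $[\pi]\colon\X\to\Z$ the indicator function of its graph. Thus $(h,g)[\pi]=[g\pi h^{-1}]$.

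When $\pi$ is affine, its graph is called a \textbf{segment}. We use the same symbol for a segment and for its indicator function on $\X$. Two segments that share a point of $\X$ lie on the same line. So any finite family of segments can be subdivided into arbitrarily short segments, any two of which are equal or disjoint on $\X$.

A \textbf{chain} is an integer combination of segments. The boundary of a segment $e$ with left endpoint $p$ and right endpoint $p'$ is $\partial e=\delta_{p'}-\delta_p$. This extends linearly to chains. Indeed, $\partial z(p)$ is the sum, over the lines through $p$, of the value of $z$ just before $p$ minus its value just after $p$. The map $\partial$ is $G\times G$-equivariant. A \textbf{cycle} is a chain with zero boundary.

\begin{lem}\label{l-cycles}
Let $U,V$ be open dyadic intervals with closures in $\Omega$. Every cycle made of segments contained in $U\times V$ is an integer combination of cycles $[a\rho]-[\rho]$, where $\rho\colon\overline U\to\overline V$ is a dyadic map and $a\in G_V$.
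\end{lem}

\begin{proof}
Let $z=\sum n_ee$ be such a cycle, where $e$ goes from $p_e$ to $p'_e$. Choose a dyadic point $p_0\in U\times V$ strictly below and to the left of all the $e$. For each endpoint $p$, let $\sigma(p)$ be the graph of a dyadic map going from $p_0$ to $p$. Since $\partial z=0$, we have
\[z=\sum n_e\bigl(\sigma(p_e)+e-\sigma(p'_e)\bigr).\]
Each bracket is the difference of two graphs from $p_0$ to $p'_e$. Extend both in the same way to the corners of $\overline U\times\overline V$. The two resulting maps agree near the endpoints of $\overline U$, so they differ by an element of $G_V$.
\end{proof}

\subsection{Definition of the modules}

\begin{defin}
A \textbf{shape} consists of three disjoint finite sets $E,P,Q$, a total order on $E\cup P$, a total order on $E\cup Q$, and an orbit $O_i$ for each $i\in P\cup Q$. The two orders need not agree on $E$. The elements of $P\cup Q$ are the \textbf{marks}, and the \textbf{weight} of the shape is $3|E|+|P|+|Q|$.
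\end{defin}

A \textbf{configuration} of a given shape consists of points $(x_i,y_i)\in\X$ for $i\in E$, points $x_i\in O_i\cap\Omega$ for $i\in P$, and points $y_i\in O_i\cap\Omega$ for $i\in Q$. For $\eta>0$, it is \textbf{$\eta$-ordered} if $x_j-x_i\geq\eta$ whenever $i<j$ in $E\cup P$, and $y_j-y_i\geq\eta$ whenever $i<j$ in $E\cup Q$. A \textbf{piece} for the index $i$ is a segment if $i\in E$, and a point of $O_i\cap\Omega$ if $i$ is a mark. A \textbf{cell} is a product of pieces, one for each index.

\begin{defin}
A \textbf{coefficient system} is a commutative $k$-algebra $\Lambda$ together with a homomorphism $\chi_i\colon\Z^2\to\Lambda^\times$ for each mark $i$. We require that $\chi_i$ be trivial unless $O_i=\D$, and that the values of the $\chi_i$ generate $\Lambda$ as a $k$-algebra. The mark $i$ is \textbf{twisted} if $\chi_i$ is non-trivial.

We denote by $N(\Lambda)$ the set of $\Lambda$-valued functions on configurations that are finite linear combinations of indicator functions of cells, and that are supported on $\eta$-ordered configurations for some $\eta>0$.
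\end{defin}

The ring $\Lambda$ is Noetherian, and its quotients are again coefficient systems. We let $G\times G$ act on $N(\Lambda)$ by
\[\bigl((h,g)f\bigr)\bigl((h,g)\omega\bigr)=f(\omega)\prod_{i\in P}\chi_i(\tau_h(x_i))\prod_{i\in Q}\chi_i(\tau_g(y_i)),\]
where $x_i,y_i$ are the coordinates of $\omega$. This is an action by the chain rule, and the support condition is preserved because dyadic maps are bi-Lipschitz. On a product $\bigotimes_iz_i$ of functions of the individual variables, the action is diagonal. The main result of this section is the following.

\begin{thm}\label{t-modules}
For every shape and every coefficient system, $N(\Lambda)$ is a Noetherian $k[G\times G]$-module.
\end{thm}

Note that the submodules in question are not assumed to be stable under $\Lambda$.

There are two ways to lower the weight. For $i\in E$, we may apply $\partial$ in the $i$-th variable. This replaces $i$ by two untwisted marks with orbit $\D$, one in $P$ and one in $Q$, which take the place of $i$ in the two orders. For an untwisted mark $i$, we may sum over the $i$-th variable, which deletes $i$. Both operations preserve the condition of being supported on $\eta$-ordered configurations. They define $\Lambda$-linear equivariant maps from $N(\Lambda)$ to modules of smaller weight, for which $\Lambda$ is still a coefficient system. We denote by $N_0(\Lambda)$ the intersection of the kernels of all these maps.

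\begin{defin}\label{d-elementary}
A \textbf{frame} consists of two families $(U_i)_{i\in E\cup P}$ and $(V_i)_{i\in E\cup Q}$ of open dyadic intervals. In each family the closures are required to lie in $\Omega$, to be disjoint, and to be arranged in the order of the indices. An \textbf{elementary function} in this frame is a product $\bigotimes_iz_i$, where:
\begin{enumerate}[label=\roman*)]
\item for $i\in E$, $z_i$ is a cycle made of segments in $U_i\times V_i$;
\item for an untwisted mark $i$, $z_i=\delta_a-\delta_b$, with $a,b\in O_i$ in the interval of index $i$;
\item for a twisted mark $i$, $z_i=\delta_a$, with $a\in\D$ in the interval of index $i$.
\end{enumerate}
\end{defin}

\subsection{Fragmentation}

\begin{prop}\label{p-fragment}
Every $f\in N_0(\Lambda)$ is a $\Lambda$-linear combination of elementary functions.
\end{prop}

\begin{proof}
Suppose that $f$ is supported on $\eta$-ordered configurations, and write it as a combination of cells. Let $\eps$ be a power of $2$ that is small compared with $\eta$ and with the distance from the pieces involved to the boundary of $\Omega^2$ or $\Omega$. The constants in the notation $O(\eps)$ below are absolute.

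For each index $i$, choose a finite family $\E_i$ of pieces of diameter at most $\eps$, pairwise disjoint (on $\X$, if $i\in E$), such that $f$ is a combination of products of these pieces. For an untwisted mark we add points to $\E_i$ so that consecutive points are at distance at most $\eps$. We view $f$ as a function on $\prod_i\E_i$. Call a function $z\colon\E_i\to\Lambda$ \emph{closed} if $i\in E$ and $\partial z=0$, or if $i$ is an untwisted mark and $z$ has sum zero, or if $i$ is a twisted mark. Then $f$ is closed in each variable.

\smallskip
\textit{Claim.} For each $i$ there are finitely many functions $z_\alpha$, points $p_\alpha$, and linear forms $\lambda_\alpha$ on $\Lambda^{\E_i}$ with integer coefficients, such that:
\begin{enumerate}[label=(\alph*)]
\item $z_\alpha$ is a cycle, a difference of two point masses, or a point mass, according to the kind of $i$, and it is supported within $O(\eps)$ of $p_\alpha$;
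\item $z=\sum_\alpha\lambda_\alpha(z)z_\alpha$ for every closed $z$;
\item for each coordinate $t\in\{x,y\}$ attached to $i$ and each sign $\pm$, the form $\lambda_\alpha$ agrees on closed functions with a form that involves only pieces on which $\pm(t-t(p_\alpha))\geq-O(\eps)$.
\end{enumerate}

For a twisted mark, take the point masses and the evaluations. For an untwisted mark with points $p_1<\dots<p_n$, take $z_\alpha=\delta_{p_\alpha}-\delta_{p_{\alpha+1}}$ and $\lambda_\alpha(z)=\sum_{l\leq\alpha}z(p_l)$. When $z$ is closed, this sum equals $-\sum_{l>\alpha}z(p_l)$, which gives (c).

Now let $i\in E$. If $p,p'$ are dyadic points at distance $O(\eps)$, then $\delta_{p'}-\delta_p$ is the boundary of a chain lying within $O(\eps)$ of them. Indeed, one can take the difference of two graphs issuing from a nearby point below and to the left of both. Choose such a chain for each edge of the square grid with vertex set $\eps\Z^2$, in a rectangle slightly larger than the one spanned by $\E_i$. This defines a homomorphism $\iota$ from cellular $1$-chains of this grid to chains, which commutes with $\partial$.

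For each endpoint $p$ of a piece, choose a nearest grid vertex $\bar p$, and a chain $\sigma(p)$ within $O(\eps)$ of $p$ with boundary $\delta_p-\delta_{\bar p}$. For each piece $e$, going from $p$ to $p'$, choose a shortest grid path $\bar e$ from $\bar p$ to $\bar p'$. Then
\[z_e=e+\sigma(p)-\sigma(p')-\iota(\bar e)\]
is a cycle within $O(\eps)$ of $p$. If $z$ is closed, then $\bar z=\sum_ez(e)\bar e$ is a cellular cycle. So $\bar z=\sum_qw_q(z)\,\partial q$, where $q$ ranges over the squares of the grid and $w_q(z)$ is the winding number of $\bar z$ around the centre of $q$. The terms $\sigma(p)$ cancel in $\sum_ez(e)z_e$, and we get
\[z=\sum_ez(e)\,z_e+\sum_qw_q(z)\,\iota(\partial q).\]
This gives (a) and (b). Property (c) is clear for the forms $z\mapsto z(e)$. The number $w_q(z)$ is the signed intersection number of $\bar z$ with any one of the four horizontal or vertical rays from the centre of $q$. Only pieces within $O(\eps)$ of the chosen ray contribute to it. So $w_q$ satisfies (c), and the claim is proved.

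\smallskip
Applying a linear form in one variable preserves closedness in the other variables. Hence by (b),
\[f=\sum_{(\alpha_i)}\Bigl(\bigotimes_i\lambda_{\alpha_i}\Bigr)(f)\ \bigotimes_iz_{\alpha_i}.\]
Consider a term with non-zero coefficient, and let $i<j$ in $E\cup P$. By (c), this coefficient can be computed from the values of $f$ on configurations with
\[x_i\geq x(p_{\alpha_i})-O(\eps)\qquad\text{and}\qquad x_j\leq x(p_{\alpha_j})+O(\eps).\]
One of these configurations must be $\eta$-ordered, so $x(p_{\alpha_j})-x(p_{\alpha_i})\geq\eta-O(\eps)$. The same holds for the $y$-coordinates and the order on $E\cup Q$. By (a) and the choice of $\eps$, the factors $z_{\alpha_i}$ fit in a frame.
\end{proof}

\subsection{Localization}

\begin{prop}\label{p-local}
Suppose that $\Lambda$ is a domain, and let $M$ be a non-zero $k[G\times G]$-submodule of $N(\Lambda)$. Then there is a non-zero $c\in\Lambda$ such that $c\Lambda z\subseteq M$ for every elementary function $z$.
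\end{prop}

\begin{proof}
Choose $f\in M$ and a configuration $\omega$, with coordinates $x_i,y_i$, such that $c_0=f(\omega)\neq0$. Suppose that $f$ is supported on $\eta$-ordered configurations. As in the previous proof, write $f$ in terms of families $\E_i$ of disjoint pieces, now of diameter less than $\eta/3$. Let $e_i\in\E_i$ be the piece through $\omega$.

Choose a frame with $x_i\in U_i$ and $y_i\in V_i$, whose intervals have length less than $\eta/3$. We take it so small that $e_i$ is the only piece of $\E_i$ that meets $U_i\times V_i$ if $i\in E$, or the interval of index $i$ if $i$ is a mark. For $i\in E$ we also arrange that $e_i$ contains the graph of an affine bijection $\pi_i\colon\overline{U_i}\to\overline{V_i}$. Given $h_i\in G_{U_i}$ and $g_i\in G_{V_i}$, consider the product of commuting operators
\[\Theta=\prod_{i\in E\cup P}\bigl((h_i,1)-1\bigr)\prod_{i\in E\cup Q}\bigl((1,g_i)-1\bigr).\]
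Let $\Theta_i$ be the product of the one or two factors of index $i$. We claim that
\begin{equation}\label{e-local}
\Theta f=c_0\bigotimes_i\Theta_ie_i.
\end{equation}

Consider a cell $\prod_ie'_i$ that occurs in $f$. The horizontal projections of its pieces are arranged in the order of $E\cup P$, at distance at least $\eta$ from each other. Each $U_i$ meets at most one of them, and each of them meets at most one $U_i$. If some $U_i$ meets none, then $(h_i,1)$ fixes the indicator function of the cell, and $\Theta$ kills it. Otherwise, by counting and by the order, $U_i$ meets exactly the projection of $e'_i$. The same reasoning applies to the $V_i$. For the cells that remain, each $\Theta_i$ acts on the $i$-th variable only, so the result is $\bigotimes_i\Theta_ie'_i$. Moreover $e'_i=e_i$ for every mark $i$. If $i\in E$ and $e'_i\neq e_i$, then $e'_i$ avoids $U_i\times V_i$. It is then a sum of segments each of which is fixed by $(h_i,1)$ or by $(1,g_i)$, so that $\Theta_ie'_i=0$. This proves \eqref{e-local}.

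The elements $h_i,g_i$ can be chosen independently. So the right-hand side of \eqref{e-local} stays in $M$ if each factor is replaced by an integer combination of its possible values. We examine these values.
\begin{itemize}[label=--]
\item Let $i\in E$. Then $\Theta_ie_i$ is the image of $(g_i-1)(\pi_ih_i^{-1}\pi_i^{-1}-1)$ under the linear map on $\Z G_{V_i}$ given by $a\mapsto[a\pi_i]$. These products span the square of the augmentation ideal. That square is the whole augmentation ideal, because $G_{V_i}$ is perfect. So we obtain $[a\pi_i]-[\pi_i]$ for every $a\in G_{V_i}$.
\item For an untwisted mark, we obtain every $\delta_a-\delta_b$ with $a,b\in O_i$ in the interval of index $i$, by transitivity.
\item For a twisted mark, choose $t_i\in\Z^2$ with $\chi_i(t_i)\neq1$. Using an element that fixes the point $e_i$ and has slopes $t_i$ there, we obtain $(\chi_i(t_i)-1)\delta_{e_i}$.
\end{itemize}

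Put $c=c_0\prod(\chi_i(t_i)-1)\neq0$, the product being over the twisted marks. We have shown that $cz\in M$ for every elementary function $z$ in our frame whose factors are of the form $[a_i\pi_i]-[\pi_i]$ for $i\in E$, and are equal to $\delta_{e_i}$ for twisted $i$. An element supported in the interval of a twisted mark $i$ affects only the $i$-th factor. With such elements we can multiply $cz$ by any value of $\chi_i$. These values generate $\Lambda$ over $k$, so $c\Lambda z\subseteq M$. With such elements we can also move each twisted mark to any dyadic point of its interval, at the cost of a unit of $\Lambda$.

Finally let $(U'_i),(V'_i)$ be any frame, and let $\rho_i\colon\overline{U'_i}\to\overline{V'_i}$ be dyadic maps, for $i\in E$. By \ref{D2} there is $h\in G$ with $h(U_i)=U'_i$ for all $i\in E\cup P$. There is then $g\in G$ with $g(V_i)=V'_i$ for all $i\in E\cup Q$, and with $g=\rho_ih\pi_i^{-1}$ on $V_i$ for $i\in E$. The pair $(h,g)$ sends $[a\pi_i]-[\pi_i]$ to $[gag^{-1}\rho_i]-[\rho_i]$, and $gag^{-1}$ ranges over $G_{V'_i}$. By Lemma \ref{l-cycles}, the functions obtained in this way span all the elementary functions in the new frame.
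\end{proof}

\subsection{The proof of Theorem \ref{t-modules}}

\begin{proof}
In weight zero, $N(\Lambda)=\Lambda$ is a quotient of $k$. We argue by induction on the weight, and for a fixed shape by Noetherian induction on $\Lambda$. So we may assume that $N(\Lambda/a\Lambda)$ is Noetherian for every non-zero $a\in\Lambda$.

An element of $N(\Lambda)$ is a combination of disjoint cells. Hence it belongs to $aN(\Lambda)$ as soon as its values lie in $a\Lambda$. So $N(\Lambda)/aN(\Lambda)$ embeds in $N(\Lambda/a\Lambda)$, and condition i) of Lemma \ref{l-devissage} holds.

Suppose that $\Lambda$ is a domain. The quotient $N(\Lambda)/N_0(\Lambda)$ embeds in a finite sum of modules of smaller weight. So it is Noetherian over $k[G\times G]$ and torsion-free over $\Lambda$. By Propositions \ref{p-fragment} and \ref{p-local}, every non-zero submodule contains $cN_0(\Lambda)$ for some $c\neq0$. Thus condition ii) holds too, and Lemma \ref{l-devissage} applies.
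\end{proof}

\section{The ascending chain condition}\label{s-proof}

In this section $k$ is a commutative Noetherian ring.

\subsection{Cutting the circle}\label{ss-cut}
We treat two cases together: either $\Gamma=F'$ and $o=0$, or $\Gamma=T$ and $o$ is irrational. We identify the complement of $o$ in the circle with $\Omega=(o,o+1)$, so that $G=G_\Omega$ is a subgroup of $\Gamma$. We view $k\Gamma$ as a $k[G\times G]$-module, with $(h,g)u=guh^{-1}$.

For $p,q\in\R/\Z$ and $u\in k\Gamma$, let $u^{p,q}$ be the sum of the terms $u_g\,g$ with $g(p)=o$ and $g(o)=q$. For the pairs that occur, either $p=q=o$, or $\Gamma=T$ and $p,q$ are points of $\Omega$ in the orbit of $o$. In both cases $o$ and $p$ are not breakpoints of any element of $\Gamma$, and $(p,q)$ determines the germs of $g$ at these two points. For $s\geq-1$ we set
\[L_s=\{u\in k\Gamma:\ u^{p,q}\in K_s\text{ for all }p,q\}.\]
These are $k[G\times G]$-submodules, with $L_{-1}=k\Gamma$ and $L_s\subseteq L_{s-1}\cap K_s$ for $s\geq0$.

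Fix $s\geq0$. A \textbf{test} is a tuple $d=(p,q,\gamma_1,\dots,\gamma_s)$, where $(p,q)$ is as above and the $\gamma_i$ are germs. We write $x_i$ and $y_i$ for the source and the target of $\gamma_i$, and we put $u(d)=u^{p,q}[\gamma_1,\dots,\gamma_s]$.

\begin{lem}\label{l-separation}
For every $u\in L_{s-1}$ there is $\eta>0$ with the following property. If $u(d)\neq0$, then the points $x_i$ are at distance at least $\eta$ from each other and from $\{o,p\}$, and the points $y_i$ are at distance at least $\eta$ from each other and from $\{o,q\}$.
\end{lem}

\begin{proof}
Let $B$ be the finite set of breakpoints of the elements of $\supp(u)$. Choose $0<\eta_0<1/4$ smaller than half of every distance between distinct points of
\[B\cup\{o\}\cup\{g^{-1}(o):g\in\supp(u)\}.\]
Suppose that $u(d)\neq0$, and pick $g_0\in\supp(u^{p,q})$ having the germs $\gamma_1,\dots,\gamma_s$.

Assume that $x_i$ and $x_j$ are within $\eta_0$, with $i\neq j$. The short closed arc between them contains at most one point of $B$. Call this point $b$, and put $b=x_i$ if there is none. An element of $\supp(u)$ has the germs $\gamma_i$ and $\gamma_j$ if and only if it has the same germ as $g_0$ at $b$. So $u(d)$ is a value of $u^{p,q}$ on $s-1$ germs, and it vanishes, a contradiction.

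Assume that $x_i$ is within $\eta_0$ of $o$ or $p$. The short closed arc between them contains no point of $B$. So all the elements of $\supp(u^{p,q})$ have the germ $\gamma_i$. This germ can then be omitted, and we reach the same contradiction.

Finally $g_0$ maps $x_i,p,o$ to $y_i,o,q$, and the finitely many elements of $\supp(u)$ are bi-Lipschitz. This gives the statement about the targets.
\end{proof}

\subsection{The proof of Theorem \ref{t-quotients}}
We keep the notation of \S\ref{ss-cut}.

\begin{prop}\label{p-layers}
For every $s\geq0$, the $k[G\times G]$-module $L_{s-1}/L_s$ is Noetherian.
\end{prop}

\begin{proof}
By Lemma \ref{l-separation}, we only need to consider tests in which the $x_i$ are distinct and outside $\{o,p\}$, and the $y_i$ are distinct and outside $\{o,q\}$. The \emph{type} of such a test records:
\begin{itemize}[label=--]
\item whether $p=q=o$;
\item the set $J$ of indices $i$ such that $x_i$ is dyadic;
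\item the order in $\Omega$ of the points $x_i$, together with $p$ if $p\neq o$;
\item the order in $\Omega$ of the points $y_i$, together with $q$ if $q\neq o$.
\end{itemize}
There are finitely many types, and each is preserved by $G\times G$. List them as $\mathsf t_1,\dots,\mathsf t_n$ so that $|J|$ is non-decreasing. Let $M_l$ be the submodule of those $u\in L_{s-1}$ that vanish on all tests of types $\mathsf t_1,\dots,\mathsf t_l$. Then $M_0=L_{s-1}$ and $M_n=L_s$. By Theorem \ref{t-modules}, it suffices to embed each $M_{l-1}/M_l$ in a module $N(\Lambda)$.

We attach a shape to $\mathsf t_l$. Put $E=\{1,\dots,s\}\setminus J$. Each $i\in J$ gives a mark in $P$ and a mark in $Q$, both with orbit $\D$, which record $x_i$ and $y_i$. If $p\neq o$, we add a mark in $P$ for $p$ and a mark in $Q$ for $q$; their orbit is that of $o$, and they are untwisted. The two orders are those prescribed by $\mathsf t_l$. Let $\Lambda$ be the group ring of $(\Z^2)^J$ over $k$, and let $\theta_i\colon\Z^2\to\Lambda^\times$ be the inclusion of the $i$-th factor. For $i\in J$, we assign $\theta_i^{-1}$ to the mark in $P$ and $\theta_i$ to the mark in $Q$. This is a coefficient system.

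A germ with irrational source is determined by its source and target. A germ with dyadic source is determined by its source, its target and its pair of slopes. So a test of type $\mathsf t_l$ amounts to a pair $(\omega,m)$, where $\omega$ is a configuration whose coordinates are strictly increasing for the two orders, and $m=(m_i)\in(\Z^2)^J$. For $u\in M_{l-1}$ define
\[f_u(\omega)=\sum_mu(\omega,m)\prod_{i\in J}\theta_i(m_i)\]
for such $\omega$, and $f_u(\omega)=0$ for the other configurations. The sum is finite, and $f_u=0$ if and only if $u\in M_l$. The pair $(h,g)$ changes the slopes $m_i$ into $m_i+\tau_g(y_i)-\tau_h(x_i)$, so the map $u\mapsto f_u$ is equivariant. It remains to check that $f_u\in N(\Lambda)$.

By Lemma \ref{l-separation}, $f_u$ is supported on $\eta$-ordered configurations. Let $B$ be the set of breakpoints of the elements of $\supp(u)$. Suppose that $u(d)\neq0$ for a test $d$ of type $\mathsf t_l$, and let $i\in J$. If $x_i\notin B$, then all the elements of $\supp(u)$ are affine near $x_i$. We could then replace $\gamma_i$ by the germ of the same affine map at a nearby irrational point, without changing $u(d)$. This lowers $|J|$, contrary to $u\in M_{l-1}$. Hence $x_i\in B$. It follows that each mark takes finitely many values on the support of $f_u$.

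For $i\in E$, the point $(x_i,y_i)$ lies on the graph of an element of $\supp(u)$, at distance at least $\eta$ from the boundary of $\Omega^2$. Cover these parts of the graphs by finitely many segments of diameter less than $\eta/3$. After subdividing, we may assume that on $\X$ these segments are pairwise disjoint, and that each is contained in or disjoint from each graph. Together with the possible values of the marks, they give finitely many disjoint cells that cover the support of $f_u$. If one of these cells meets the support, then the coordinates of all its configurations are strictly increasing, and for each $m$ the set of elements of $\supp(u)$ counted in $u(\omega,m)$ does not depend on $\omega$ in the cell. So $f_u$ is constant on each cell, and $f_u\in N(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-quotients}]
By Proposition \ref{p-layers}, the $k[G\times G]$-module $k\Gamma/L_s$ is Noetherian, and hence so is its quotient $k\Gamma/K_s$. Every ideal of $k\Gamma/K_s$ is a $k[G\times G]$-submodule.
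\end{proof}

\subsection{The proof of Theorem \ref{t-main}}

\begin{proof}
Suppose first that $\Gamma$ is $F'$ or $T$. We apply Lemma \ref{l-devissage} with $N=k\Gamma$, $A=k[\Gamma\times\Gamma]$ and $\Lambda=k$, so that the submodules are the ideals. By Noetherian induction on $k$, we may assume that $(k/ak)\Gamma$ is weakly Noetherian for every non-zero $a\in k$. This is condition i).

Suppose that $k$ is a domain. By Theorem \ref{t-germs}, every non-zero ideal contains $cK_r$ for some $c\neq0$ and some $r$. The module $k\Gamma/K_r$ is Noetherian by Theorem \ref{t-quotients}. It is torsion-free over $k$, because it embeds in the $k$-valued functions on $r$-tuples of germs. So condition ii) holds, and $k\Gamma$ is weakly Noetherian.

If $F'\leq\Gamma\leq F$, then $\Gamma/F'$ is free abelian of rank at most two. The result follows from the case of $F'$ by at most two applications of Lemma \ref{l-hilbert}.
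\end{proof}

\begin{proof}[Proof of Corollary \ref{c-fp}]
The groups $F$ and $T$ are finitely presented, and so are the $k$-algebras $kF$ and $kT$. An algebra as in the statement is a quotient of one of these by an ideal, which is finitely generated by Theorem \ref{t-main}.
\end{proof}

\begin{remark}\label{r-wreath}
The conclusion of Theorem \ref{t-main} does not pass to finitely generated subgroups. The group $F$ contains $\Z\wr\Z$. Let $(a_i)_{i\in\Z}$ be the standard generators of its base group $H$, and let $k\neq0$. Consider the ideal $I_n$ of $k[\Z\wr\Z]$ generated by the elements $(a_0-1)(a_j-1)$, for $1\leq j\leq n$. Its intersection with $kH$ is generated by the shifts of these elements. So this intersection is killed by setting $a_i=1$ for all $i\notin\{0,n+1\}$, whereas $(a_0-1)(a_{n+1}-1)$ is not. Hence the chain $(I_n)$ is strictly increasing.
\end{remark}

\end{document}
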